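\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\St{{\mathcal S}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\jp#1{{\langle{#1}\rangle}}
\def\n#1{{\left\|{#1}\right\|}}

\title[Sharp global $L^2$-boundedness theorems]
{Sharp global $L^2$-boundedness theorems for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ruzhansky and Sugimoto \cite{RS} proved weighted $L^2$-estimates for
Fourier integral operators with phase $x\cdot\xi+\varphi(y,\xi)$, where
$\partial_\xi\partial_\xi\varphi$ may grow linearly in $y$, provided that
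each $x$-derivative of the amplitude gains $\jp x^{-1}$. We allow gains
$\jp x^{-\rho}$ and $\jp y^{-\sigma}$ with any $0\le\rho,\sigma\le1$.
The operators of this class are all $L^2$-bounded if and only if
$\rho+\sigma\ge1$, and otherwise the exact loss of weight is
$n(1-\rho-\sigma)/2$. We also find the optimal H\"older regularity of the
phase and of the amplitude. For $n\ge2$, the $L^2$-estimate needs
$[n/2]+1$ derivatives in each variable, and no fewer.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the behaviour on the whole of $\R^n$ of the
operators
\begin{equation}\label{T}
Tu(x)=\int_{\R^n}\int_{\R^n}
e^{i(x\cdot\xi+\varphi(y,\xi))}a(x,y,\xi)u(y)\,dy\,d\xi ,
\end{equation}
where $\varphi$ is real-valued and
\begin{equation}\label{det}
|\det\partial_y\partial_\xi\varphi(y,\xi)|\ge c>0
\qquad(y,\xi\in\R^n).
\end{equation}
The local $L^2$-theory is due to Eskin \cite{E} and H\"ormander \cite{H}.
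Global estimates were obtained by Kumano-go \cite{Ku} and by Asada and
Fujiwara \cite{AF}. Boulkhemair \cite{Bo} allowed the amplitude and the
second derivatives of the phase to lie in the Sj\"ostrand class, and
\cite{OUT} is a recent continuation of his work. These results need
$\partial_\xi\partial_\xi\varphi$ to be bounded, which excludes the
canonical transforms, for which $\varphi=-y\cdot\psi(\xi)$.

Ruzhansky and Sugimoto \cite{RS} allowed linear growth of
$\partial_\xi\partial_\xi\varphi$. In exchange, they required a gain
$\jp x^{-1}$ from each $x$-derivative of $a$, where
$\jp x=(1+|x|^2)^{1/2}$. Alternatively, they required a gain $\jp y^{-1}$
from each $y$-derivative of both $a$ and $\partial_\xi\varphi$.
Later work has dealt with weighted Sobolev spaces \cite{RS2}, with
$L^p$-spaces \cite{CR,RS3}, with generalized SG classes \cite{CT}, and with
amplitudes of two variables in H\"ormander classes \cite{DS}. As far as we
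know, the alternative in \cite{RS} has remained the best $L^2$-result for
amplitudes of three variables and phases with this growth. The question of
the minimal growth conditions is raised in \cite[Section 7]{R}.

There is also the question of smoothness. For pseudo-differential
operators, the theorem of Calder\'on and Vaillancourt \cite{CV} holds with
$[n/2]+1$ derivatives in each variable (Cordes \cite{Co}; see also
\cite{CM,Su}). The main theorem of \cite{RS} is stated with derivatives of
all orders. Its special cases with amplitudes of two variables use $2n+1$
derivatives of $\partial_y\partial_\xi\varphi$.

We answer both questions for this class of phases. Write
$\n u_{L^2_m}=\n{\jp x^mu}_{L^2}$. Here is our main result, Theorem
\ref{main}, in the case of smooth functions.

\begin{theorem}\label{simple}
Let $0\le\rho,\sigma\le1$. Let $\varphi$ and $a$ be smooth, and assume
\eqref{det} and
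\begin{align}
&|\partial_y^\beta\partial_\xi^\gamma\varphi|\le C_{\beta\gamma},\qquad
|\partial_\xi^\gamma\varphi|\le C_\gamma\jp y
\qquad(|\beta|,|\gamma|\ge1),\label{ph}\\
&|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a|
\le C_{\alpha\beta\gamma}\jp x^{-\rho|\alpha|}\jp y^{-\sigma|\beta|}.
\label{am}
\end{align}
Then, for every $m\in\R$, the operator $T$ is bounded from
$L^2_{m+\kappa}(\R^n)$ to $L^2_m(\R^n)$, where
\begin{equation}\label{kappa}
\kappa=\frac n2\max(0,\,1-\rho-\sigma),
\end{equation}
and no smaller $\kappa$ has this property for all such $\varphi$ and $a$.

If $n\ge2$ and $\rho+\sigma\ge1$, the $L^2$-boundedness needs \eqref{ph}
and \eqref{am} only for $|\alpha|,|\beta|,|\gamma|\le[n/2]+1$. This number
cannot be lowered, either for the phase or for the amplitude.
\end{theorem}

Theorem 1.1 of \cite{RS} is the case $(\rho,\sigma)=(1,0)$. At
$(\rho,\sigma)=(0,1)$ we remove the decay condition on the phase in
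\cite[Theorem 3.1 (2)]{RS}. The amplitudes with $\rho=\sigma=1/2$, for
example, satisfy neither of the two earlier hypotheses.

The proof rests on an estimate for oscillatory integral operators, Theorem
\ref{osc}. It needs only a H\"older exponent greater than $\max(0,n/2-1)$
for $\partial_y\partial_\xi\varphi$ in each variable, and it fails at this
threshold in every dimension. In particular, for $n\le2$, H\"older
continuity of the mixed Hessian is enough and boundedness is not.

Our statements of optimality concern the whole class of phases, and a
particular phase may behave better. Also, when $m\ne0$ or $\kappa>0$ we use
some additional derivatives in $\xi$, and we do not claim that their number
is optimal.

Several tools are borrowed. Separation of variables in the amplitude is
used in \cite{CM} and \cite{RS}, and the dyadic decomposition in $x$ and $y$
follows \cite{RS}. We separate variables by piecewise polynomial
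approximation, in the manner of Birman and Solomyak \cite{BS}. Our
regularization of the phase is modelled on symbol smoothing (see
\cite{Ta}), and it is combined with an induction on scales of the kind
familiar from restriction theory.

Section 2 treats oscillatory integral operators with rough phases. The main
theorem is stated and proved in Section 3. In Section 4 we apply it to
canonical transforms and give the examples which show its sharpness.

\section{Global $L^2$-estimates}
We first study the operators
\[
I_{\varphi,a}u(\xi)=\int_{\R^n}e^{i\varphi(y,\xi)}a(y,\xi)u(y)\,dy,
\qquad I_\varphi=I_{\varphi,1}.
\]
For $\mu=j+\vartheta$, with $j\ge0$ an integer and $0<\vartheta\le1$, the
space $C^\mu$ consists of the functions with bounded derivatives up to
order $j$, those of order $j$ being H\"older continuous with exponent
$\vartheta$. Bounded continuous functions form $C^0$. We write
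$C^{(\mu_1,\mu_2)}$ for the $C^{\mu_1}$-functions of the first variable with
values in the $C^{\mu_2}$-functions of the second, and similarly for three
variables. These spaces are Banach algebras. Their norms are given by mixed
difference quotients, so the order in which the variables are taken is
immaterial.

We say that a real-valued $C^1$-function $\varphi$ is a \emph{phase of class
$(t,t')$} if $\partial_y\partial_\xi\varphi\in C^{(t,t')}(\R^n\times\R^n)$
and \eqref{det} holds. In this section, the constants in $\lesssim$ and
$\approx$ depend on $\varphi$ only through this norm and $c$.

\begin{theorem}\label{osc}
Let $t>\max(0,n/2-1)$ and $\nu>n/2$. If $\varphi$ is a phase of class
$(t,t)$, then
\[
\n{I_{\varphi,a}}_{L^2\to L^2}\lesssim\n a_{C^{(\nu,\nu)}}.
\]
\end{theorem}

For later use, we let $\varphi$ be of class $(t,t')$ with $t'\ge t$, and put
$k=1+t'$. Fix $\mu$ and a small $\eps>0$ such that
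\[
n/2<\mu<\min(\nu,1+t),\qquad
\delta:=(1-\eps)(1+t)-\max(\mu,1)>0 .
\]
Cubes have sides parallel to the axes, and $y_Q$ or $x_Q$ is the centre of
$Q$. \emph{The norm of $C^\mu(Q)$ is always taken after rescaling $Q$ to a
unit cube.} For functions of $\xi$ we put
\[
\n f_{C^\mu_P}=\n{f(\cdot/P)}_{C^\mu(\R^n)},\qquad
\n f_{H^N_P}=\sum_{|\gamma|\le N}P^{-|\gamma|}\n{\partial^\gamma f}_{L^2}.
\]
For a dyadic number $\ell$, let $\D_\ell$ be the grid of dyadic cubes of
side $\ell$. A function is \emph{$\ell$-step} in a variable if it is
constant in that variable on each cube of $\D_\ell$. The Fourier transform
is denoted by $F$.

We begin with the separation of variables.

\begin{lem}\label{exp}
Let $\lambda>0$, let $B$ be a Banach space, and let $f\in C^\lambda(Q;B)$.
Then
\[
f=\sum_{A=1,2,4,\dots}\ \sum_{|\alpha|<\lambda}h_{A,\alpha}f_{A,\alpha}.
\]
Here the scalar functions $h_{A,\alpha}$ are independent of $f$ and bounded
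by $1$. The function $f_{A,\alpha}$ is constant on each of the $A^n$
congruent subcubes of $Q$, and
$\n{f_{A,\alpha}}_B\lesssim A^{-\lambda}\n f_{C^\lambda(Q;B)}$.
\end{lem}

\begin{proof}
Let $\n f=1$. On each subcube, let $p_A$ be the Taylor polynomial of $f$ at
the centre, with the terms of degree less than $\lambda$. Put $p_{1/2}=0$.
Since $\n{f-p_A}_B\lesssim A^{-\lambda}$, we have $f=\sum(p_A-p_{A/2})$, and
$p_A-p_{A/2}$ is a polynomial of size $O(A^{-\lambda})$ on each subcube.
Expand it in monomials of the rescaled coordinates of the subcube.
\end{proof}

Two rules will be used repeatedly.

\smallskip
\noindent\textbf{(S)} If $\R^n$ is divided into $N$ sets $E_i$, then any
operator $S$ on $L^2$ satisfies $\n S\le N^{1/2}\max_i\n{S\one_{E_i}}$, and
likewise with $\one_{E_i}S$. For $\ell\le\ell'$, sort the cubes of
$\D_\ell$ by their position inside the cubes of $\D_{\ell'}$. This gives
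$(\ell'/\ell)^n$ sets, on each of which an $\ell$-step amplitude agrees with
an $\ell'$-step amplitude having the same bounds. Thus \emph{passing from
step $\ell$ to step $\ell'$ costs a factor $(\ell'/\ell)^{n/2}$}. If the
variable is confined to $[-Y,Y)^n$ with $Y\ge\ell$, the cost is
$O((\min(\ell',Y)/\ell)^{n/2})$.

\smallskip
\noindent\textbf{(M)} Let $B$ be a space of functions of $\xi$ which acts
boundedly by multiplication on a Banach space $\mathcal X$. Suppose that a
kernel $K(y,\xi)$ defines an operator from $L^2(Q)$ to $\mathcal X$.
\emph{Multiplying $K$ by $f\in C^\mu(Q;B)$ multiplies the norm by at most
$C\n f_{C^\mu(Q;B)}$.} Indeed, the term $(A,\alpha)$ in Lemma \ref{exp}
contributes at most a constant times
\[
A^{-\mu}\n f\n K\sum_{Q'}\n u_{L^2(Q')}\le A^{n/2-\mu}\n f\n K\n u_{L^2},
\]
where $Q'$ runs over the subcubes. When $\mathcal X$ is an $L^2$-space, the
rule also applies in the variable $\xi$, by transposition.

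\smallskip
Next we regularize the phase in $\xi$. Take a real $\eta\in C_0^\infty$ with
integral $1$, whose moments of positive order vanish up to an order larger
than all the H\"older exponents which we use. Put
$\eta_\Lambda=\Lambda^n\eta(\Lambda\,\cdot)$ and
\[
\varphi_\Lambda=\varphi*_\xi\eta_\Lambda,\qquad
e_\Lambda=\Lambda\partial_\Lambda\varphi_\Lambda\qquad(\Lambda\ge1).
\]
The kernel defining $e_\Lambda$ also has integral zero. Hence Taylor's
formula gives
\begin{equation}\label{reg}
\begin{aligned}
\n{\partial_\xi^\gamma\partial_ye_\Lambda(\cdot,\xi)}_{C^t}
&\lesssim\Lambda^{|\gamma|-k}&&(|\gamma|\ge0),\\
\n{\partial_\xi^\gamma\partial_y\varphi_\Lambda(\cdot,\xi)}_{C^t}
&\lesssim\Lambda^{|\gamma|-1}&&(|\gamma|\ge1).
\end{aligned}
\end{equation}
The mixed Hessians converge uniformly as $\Lambda\to\infty$. So there is
$\Lambda_0\ge1$ such that the $\varphi_\Lambda$ with $\Lambda\ge\Lambda_0$
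are uniformly of class $(t,t')$. By Hadamard's theorem (see \cite{Sc}), a
$C^1$-map of $\R^n$ whose Jacobian matrix has a uniformly bounded inverse is
a diffeomorphism. Therefore
\begin{equation}\label{bilip}
|\partial_\xi\varphi_\Lambda(y,\xi)-\partial_\xi\varphi_\Lambda(y',\xi)|
\approx|y-y'|\qquad(\Lambda\ge\Lambda_0).
\end{equation}

For a cube $Q$ of side $P\ge1$, put
\[
\Phi^Q=\varphi(y,\xi)-\varphi(y_Q,\xi),\qquad
\Phi^Q_\Lambda=\varphi_\Lambda(y,\xi)-\varphi_\Lambda(y_Q,\xi),
\]
and let $\tilde\Phi^Q$ be $\Phi^Q_\Lambda$ with
$\Lambda=\Lambda_0P^{1-\eps}$. By \eqref{reg}, for each $\lambda>0$,
\[
\n{e_\Lambda(y,\xi)-e_\Lambda(y_Q,\xi)}_{C^\mu(Q;C^\lambda_P)}
\lesssim P^{\max(\mu,1)}\Lambda^{-k}(1+\Lambda/P)^\lambda .
\]
Integration against $d\Lambda/\Lambda$ yields, for every $N$,
\begin{align}
\n{\Phi^Q-\tilde\Phi^Q}_{C^\mu(Q;C^\mu_P)}&\lesssim P^{-\delta},
\label{err1}\\
\n{\Phi^Q_\Lambda-\tilde\Phi^Q}_{C^\mu(Q;C^N_P)}&\lesssim1
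\qquad\text{if }\Lambda\approx P.\label{err2}
\end{align}

The following lemma takes the place of the repeated integration by parts
used for smooth phases.

\begin{lem}\label{strip}
For each unit cube $\theta$ we have
\[
\n{I_\varphi u}_{L^2(\theta)}\lesssim\n u_{L^2},\qquad
\n{I_\varphi(\one_\theta u)}_{L^2}\lesssim\n u_{L^2}.
\]
\end{lem}

\begin{proof}
The class $(t,t)$ is symmetric in $y$ and $\xi$, so it suffices to prove the
first estimate. Let $\chi(\xi)$ be a translate of a fixed real test
function, equal to $1$ on $\theta$. Let $\mathcal N(P)$ be the supremum of
the norms of $\chi I_\varphi:L^2(Q)\to L^2$ over all cubes $Q$ of side $P$.
Clearly $\mathcal N(P)\lesssim P^{n/2}$.

Fix such a cube with $P$ large, and let $\tilde I$ be the operator with
kernel $\exp i(\varphi(y_Q,\xi)+\tilde\Phi^Q)$. By \eqref{err1}, the
function $\exp i(\tilde\Phi^Q-\Phi^Q)-1$ has norm $O(P^{-\delta})$ in
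$C^\mu(Q;L^\infty)$. Thus (M) gives
\begin{equation}\label{close}
\n{\chi(I_\varphi-\tilde I)}_{L^2(Q)\to L^2}
\lesssim P^{-\delta}\mathcal N(P).
\end{equation}
With $\Lambda=\Lambda_0P^{1-\eps}$, the kernel of
$\tilde I^*\chi^2\tilde I$ is
\[
\int e^{i(\varphi_\Lambda(y,\xi)-\varphi_\Lambda(y',\xi))}\chi(\xi)^2d\xi .
\]
By \eqref{reg}, \eqref{bilip} and integration by parts, it is
$O((\Lambda/|y-y'|)^M)$ for every $M$. Hence it is $O(P^{-n-2})$ when
$|y-y'|\ge P^{1-2\eps/3}$.

Let $u\in L^2(Q)$ have norm $1$. Take a grid of cubes of side
$P'=P^{1-\eps/3}$, and let $E$ be the $P^{1-2\eps/3}$-neighbourhood of their
faces. Averaging over the translates of the grid, we can arrange that
$\n{\one_Eu}_{L^2}^2\lesssim P^{-\eps/3}$. Write $u=\one_Eu+\sum u_j$, where
the $u_j$ are supported in distinct cubes of the grid, outside $E$. The
kernel estimate and \eqref{close} show that
\[
\Big\|\chi\tilde I\sum u_j\Big\|_{L^2}
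\le\Big(\sum\n{\chi\tilde Iu_j}_{L^2}^2\Big)^{1/2}+\frac CP
\le\mathcal N(P')+CP^{-\delta}\mathcal N(P)+\frac CP .
\]
We estimate $\chi I_\varphi(\one_Eu)$ by the definition of $\mathcal N(P)$
and use \eqref{close} again. With $\delta'=\min(\delta,\eps/6)$, we obtain
\[
(1-CP^{-\delta'})\,\mathcal N(P)\le\mathcal N(P^{1-\eps/3})+CP^{-1}.
\]
Iterate this until the side falls below a large constant. The sum of
$P^{-\delta'}$ over the sides which occur is bounded independently of the
initial side. Hence $\sup_P\mathcal N(P)\lesssim1$.
\end{proof}

\begin{lem}\label{nonst}
Let $U,V$ be unit cubes and $D,\Lambda\ge1$. Let $\psi(y,\xi)$ be
real-valued, with $\n{I_\psi}_{L^2(V)\to L^2}\lesssim1$. Assume that
$|x+\partial_\xi\psi|\approx D$ on $U\times V\times\R^n$, and that
\[
\n{\partial_\xi^\gamma\psi(\cdot,\xi)}_{C^\mu(V)}
\lesssim D\Lambda^{|\gamma|-1}\quad(|\gamma|\ge1),\qquad
|\partial^\gamma b(\xi)|\lesssim\Lambda^{|\gamma|}\quad(|\gamma|\ge0).
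\]
Then $\n{F^{-1}bI_\psi}_{L^2(V)\to L^2(U)}\lesssim(\Lambda/D)^M$ for every
$M$.
\end{lem}

\begin{proof}
By approximation we may assume that $b$ has compact support. Integrate by
parts $M$ times with the operator
$-i|x+\partial_\xi\psi|^{-2}(x+\partial_\xi\psi)\cdot\partial_\xi$. The new
amplitude has norm $O((\Lambda/D)^M)$ in $C^{(\mu,\mu)}(U\times V)$,
uniformly in $\xi$. Expand it by Lemma \ref{exp} in $x$ and in $y$. On each
of $(A_1A_2)^n$ pairs of subcubes, a term of the expansion gives an operator
$hF^{-1}g(\xi)I_\psi h'$, where $|h|,|h'|\le1$ and
$|g|\lesssim(A_1A_2)^{-\mu}(\Lambda/D)^M$. By (S), the sum converges.
\end{proof}

\begin{lem}\label{band}
For $Q\in\D_P$, $P\ge1$, put
$\tilde W_Qu(\xi)=\int_Qe^{i\tilde\Phi^Q(y,\xi)}u(y)\,dy$. There is a
Schwartz function $\omega$, independent of $Q$ and $P$, such that
$\omega_P=P^n\omega(P\,\cdot)$ satisfies, for every $N$,
\[
\n{\tilde W_Qu-\omega_P*\tilde W_Qu}_{H^N_1}\lesssim P^{-N}\n u_{L^2(Q)}.
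\]
\end{lem}

\begin{proof}
We have $|\partial_\xi\tilde\Phi^Q|\lesssim P$ for $y\in Q$. Choose $\omega$
so that $\int e^{ix\cdot\xi}\omega(\xi)d\xi=1$ for $|x|\le C_1$, with $C_1$
large. Let $U$ be a unit cube meeting $\{|x|\ge C_1P\}$, and let
$V\subset Q$ be a unit cube. By \eqref{reg}, and by Lemma \ref{strip} for
$\varphi_\Lambda$, we may apply Lemma \ref{nonst} with $\psi=\tilde\Phi^Q$,
$b=1$, $D=|x_U|$ and $\Lambda=\Lambda_0P^{1-\eps}$. The resulting bound is
$O(|x_U|^{-\eps M})$. Multiply it by $|x_U|^N$ and sum over $U,V\in\D_1$.
\end{proof}

\begin{prop}\label{step}
Let $q\ge1$ be dyadic. If $b(y,\xi)$ is $q$-step in $y$ and
$\sup_y\n{b(y,\cdot)}_{C^\mu_q}\le1$, then
$\n{I_{\varphi,b}}_{L^2\to L^2}\lesssim1$.
\end{prop}

\begin{proof}
Let $Q\in\D_q$. We use the estimate
$\n{\tilde W_Qu}_{L^2}\lesssim\n u_{L^2(Q)}$. For $q=1$ it follows from
Lemma \ref{strip}, so the argument below proves the proposition for $q=1$.
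That case, applied to the phases $\varphi_\Lambda$, then gives the estimate
for every $q$.

By Lemma \ref{band}, we obtain
$\n{\tilde W_Qu}_{H^N_q}\lesssim\n u_{L^2(Q)}$ for all $N$. By the Sobolev
inequality on cubes, $\tilde W_Q$ is bounded into the space $\mathcal X$
with norm
\[
\n f_{\mathcal X}^2=q^{-n}\sum_{\theta\in\D_{1/q}}\n f^2_{C^\mu(\theta)}.
\]
The space $C^\mu_q$ acts on $\mathcal X$ by multiplication. Hence
\eqref{err1} and (M) show that
\[
f_Q(\xi)=b(y_Q,\xi)\int_Qe^{i\Phi^Q(y,\xi)}u(y)\,dy
\quad\text{satisfies}\quad\n{f_Q}_{\mathcal X}\lesssim\n u_{L^2(Q)}.
\]

Fix $\theta\in\D_{1/q}$ and put $\lambda_Q=\n{f_Q}_{C^\mu(\theta)}$. For
$y\in Q$ define
\[
u_\theta(y)=q^{-n}\lambda_Q,\qquad
g(y,\xi)=e^{-i\Phi^Q(y,\xi)}f_Q(\xi)/\lambda_Q,
\]
with $g=0$ if $\lambda_Q=0$. On $\theta$ we have
\[
I_{\varphi,b}u=\sum_Qe^{i\varphi(y_Q,\xi)}f_Q=I_{\varphi,g}u_\theta .
\]
Since $\n{\partial_\xi\Phi^Q(y,\cdot)}_{C^t}\lesssim q$ for $y\in Q$, the
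functions $g(y,\cdot)$ are bounded in $C^\mu(\theta)$. Lemma \ref{strip},
and (M) in the variable $\xi$, give
\[
\n{I_{\varphi,b}u}^2_{L^2(\theta)}\lesssim\n{u_\theta}_{L^2}^2
=q^{-n}\sum_Q\n{f_Q}^2_{C^\mu(\theta)}.
\]
It remains to sum over $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
Apply Lemma \ref{exp} to $a$ on each cube of $\D_1$, with $B=C^\mu(\R^n_\xi)$.
The terms with index $A$ are $A^{-1}$-step and have size $O(A^{-\mu})$. By
(S), passing to step $1$ costs $A^{n/2}$. Now use Proposition \ref{step}
with $q=1$ and sum over $A$.
\end{proof}

\section{Weighted $L^2$-estimates}
We call a cube \emph{$\rho$-small} if its side is at most $\jp x^\rho$ for
each of its points $x$. Let $\mathcal A^{\nu,\nu'}_{\rho,\sigma}$ be the
space of amplitudes $a(x,y,\xi)$ for which
\[
\sup\n a_{C^{(\nu,\nu,\nu')}(Q\times Q'\times\R^n)}<\infty,
\]
where $Q$ runs over the $\rho$-small cubes and $Q'$ over the $\sigma$-small
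cubes. Recall that $Q$ and $Q'$ are rescaled in this norm. An amplitude
belongs to this space if \eqref{am} holds for
$|\alpha|,|\beta|\le\lceil\nu\rceil$ and $|\gamma|\le\lceil\nu'\rceil$.

\begin{theorem}\label{main}
Let $0\le\rho,\sigma\le1$ and $m\in\R$. Define $\kappa$ by \eqref{kappa},
and put $w=\max(m+\kappa,-m)$. Let $\nu>n/2$ and $t>\max(0,n/2-1)$, and put
\[
t'=\begin{cases}
w+t&\text{if $\rho$ or $\sigma$ belongs to $\{0,1\}$},\\
w+\max(t,1)&\text{otherwise}.
\end{cases}
\]
Assume that $\varphi$ is a phase of class $(t,t')$, that
$\partial_\xi\varphi(0,\cdot)\in C^{t'}(\R^n)$, and that
$a\in\mathcal A^{\nu,\nu+w}_{\rho,\sigma}$. Then $T$ is bounded from
$L^2_{m+\kappa}(\R^n)$ to $L^2_m(\R^n)$. Its norm is bounded in terms of
the parameters, the norms in the hypotheses, and $c$.
\end{theorem}

The positive statements in Theorem \ref{simple} follow at once. For its
second part, take $w=0$, $\nu=[n/2]+1$ and $t=[n/2]$.

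\begin{rem}
Factors $\jp x^{m_1}\jp y^{m_2}$ in the amplitude only shift the weights.
As in \cite[Theorem 1.1]{RS}, our hypotheses on the phase are global.
Theorem 3.1 in the arXiv version of \cite{RS} imposes them only over the
$\xi$-support of the amplitude, and in that form an injectivity condition
has to be added. Indeed, let $n=1$ and $\varphi=-y\sin\xi$, and let $a(\xi)$
be $2\pi$-periodic and supported where $|\cos\xi|\ge1/2$. Then $FTu$ is
periodic.
\end{rem}

To define $T$, we insert a factor $\chi(\tau\xi)$, with $\chi\in C_0^\infty$
equal to $1$ near $0$, and let $\tau\to0$. Between bounded cubes, Lemma
\ref{exp} and Theorem \ref{osc} express $T$ as a norm convergent sum of
operators $hF^{-1}g(\xi)I_\varphi h'$. So the limit exists in $L^2_{loc}$
for compactly supported $u\in L^2$. It therefore suffices to prove uniform
estimates when $a$ has compact support in $\xi$.

We first reduce the theorem to an estimate for step amplitudes. Lowering
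$\rho$ or $\sigma$ enlarges the class of amplitudes. Hence we may assume
that $\rho+\sigma\le1$, and that the first case in the definition of $t'$
occurs exactly when $\rho\sigma=0$. We call this the \emph{edge case}.
Choose $\rho'\ge\rho$ and $\sigma'\ge\sigma$ with $\rho'+\sigma'=1$, and
with $\rho'\sigma'=0$ in the edge case. Put
\[
k_0=\begin{cases}\max(1,n/2)&\text{in the edge case},\\
\max(1+n/4,n/2)&\text{otherwise}.\end{cases}
\]
Then $k=1+t'>k_0+w$, and $k\ge2$ outside the edge case. We take $\eps$ and
$\delta_1>0$ so small that
\begin{equation}\label{room}
(1-\eps)k>k_0+w+\delta_1,\qquad(1-\eps)(\nu+w)>n/2+w+\delta_1 .
\end{equation}
The hypotheses give $\n{\partial_\xi\varphi(y,\cdot)}_{C^{t'}}\lesssim\jp y$,
and consequently
\begin{equation}\label{grow}
|\partial_\xi^\gamma e_\Lambda|\lesssim\jp y\Lambda^{|\gamma|-k},\qquad
|\partial_\xi^\gamma\varphi_\Lambda|\lesssim\jp y\Lambda^{|\gamma|-j}
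\quad(|\gamma|\ge j).
\end{equation}
The second estimate holds for $j=1$, and also for $j=2$ if $k\ge2$.

Let $\Omega_1=[-1,1)^n$ and $\Omega_X=[-X,X)^n\setminus[-X/2,X/2)^n$ for
$X=2,4,\dots$. Fix dyadic $X,Y\ge1$ and put $Z=\max(X,Y)$. We write
$T[\psi,b]$ for the operator \eqref{T} with $\psi,b$ in place of
$\varphi,a$, acting from $L^2(\Omega_Y)$ to $L^2(\Omega_X)$. Call the pair
$(X,Y)$ \emph{near} if $K^{-1}\le X/Y\le K$, and \emph{far} otherwise. By
\eqref{bilip} and \eqref{grow}, we can fix $K$ so large that far pairs
satisfy $Z^{1-\eps}\ge\Lambda_0$ and
\begin{equation}\label{far}
|x+\partial_\xi\varphi_\Lambda(y,\xi)|\approx Z
\qquad(x\in\Omega_X,\ y\in\Omega_Y,\ \Lambda\ge\Lambda_0).
\end{equation}
Let $\St(r,s,d)$ denote the amplitudes $b$ which are $r$-step in $x$ and
$s$-step in $y$, and satisfy $|\partial_\xi^\gamma b|\le C_\gamma
d^{|\gamma|}$ for all $\gamma$. Estimates for this class are uniform when
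the constants $C_\gamma$ are fixed.

\begin{prop}\label{block}
Let $r\ge X^{\rho'}$ and $s\ge Y^{\sigma'}$ be dyadic, let
$1\le d\le\min(r,s)$, and let $b\in\St(r,s,d)$. For near pairs,
$\n{T[\varphi,b]}\lesssim1$. For far pairs with $d\le Z^{1-\eps}$, we have
$\n{T[\varphi,b]}\lesssim Z^{-w-\delta_1}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{block}]
Let $r_0$ be the largest dyadic number not exceeding $\max(1,X/2)^\rho$, and
define $s_0$ in the same way from $Y$ and $\sigma$. Then $\Omega_X$ is a
union of $\rho$-small cubes of $\D_{r_0}$, and similarly for $\Omega_Y$.
Apply Lemma \ref{exp} on these cubes, in $x$ and in $y$. In $\xi$,
decompose by convolution with $\eta_1$ and with
$\eta_{A_3}-\eta_{A_3/2}$, $A_3=2,4,\dots$. On $\Omega_X\times\Omega_Y$,
this writes $a$ as a sum of terms
\begin{equation}\label{pieces}
(A_1A_2)^{-\nu}A_3^{-\nu-w}\,h(x)h'(y)\,b,\qquad
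b\in\St(r_0/A_1,s_0/A_2,A_3),
\end{equation}
with $|h|,|h'|\le1$. There are boundedly many terms for each triple of
dyadic numbers $A_i\ge1$.

Let $r$ and $s$ be the least dyadic numbers with $r\ge\max(X^{\rho'},A_3)$
and $s\ge\max(Y^{\sigma'},A_3)$. Then
\[
\min(r,X)\lesssim X^{\rho'}A_3^{1-\rho'},\qquad
\min(s,Y)\lesssim Y^{\sigma'}A_3^{1-\sigma'}.
\]
By (S), passing to the class $\St(r,s,A_3)$ costs at most a constant times
\[
\big(A_1A_2A_3X^{\rho'-\rho}Y^{\sigma'-\sigma}\big)^{n/2}
\le(A_1A_2A_3)^{n/2}Z^\kappa .
\]
So Proposition \ref{block} estimates all the terms \eqref{pieces}, except
those for far pairs with $A_3>Z^{1-\eps}$. For these, we split $\Omega_X$
and $\Omega_Y$ into the cubes on which $b$ is constant. Theorem \ref{osc}
and (S) give
\[
\n{T[\varphi,b]}\lesssim\big(A_1A_2X^{1-\rho}Y^{1-\sigma}\big)^{n/2}
\le(A_1A_2)^{n/2}Z^{n/2+\kappa}.
\]
Summing over $A_1,A_2,A_3$ and using \eqref{room}, we find that
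\[
\n{T[\varphi,a]}\lesssim
\begin{cases}Z^\kappa&\text{for near pairs},\\
Z^{\kappa-w-\delta_1}&\text{for far pairs}.\end{cases}
\]
The weights contribute the factor $X^mY^{-m-\kappa}$. The near pairs then
have bounded norms and lie on finitely many diagonals, so their sum is
bounded by orthogonality. The far pairs are summable, because
$X^mY^{-m-\kappa}Z^\kappa\le Z^w$ and $\sum_{X,Y}Z^{-\delta_1}<\infty$.
\end{proof}

The proof of Proposition \ref{block} needs two lemmas. The second one is
the point at which the condition $\rho'+\sigma'=1$ is used in an essential
way.

\begin{lem}\label{sob}
Let $1\le q\le P$ be dyadic, $V\in\D_P$, and $\Lambda_0\le\Lambda\approx P$.
Let $b(y,\xi)$ be $q$-step in $y$, with
$|\partial_\xi^\gamma b|\lesssim q^{|\gamma|}$ for all $\gamma$. Then, for
every $N$,
\[
\Big\|\int_Ve^{i\Phi^V_\Lambda(y,\xi)}b(y,\xi)u(y)\,dy\Big\|_{H^N_P}
\lesssim\n u_{L^2(V)}.
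\]
\end{lem}

\begin{proof}
By \eqref{err2} and (M), we may replace $\Phi^V_\Lambda$ by $\tilde\Phi^V$.
The integral is then $\sum_Qb(y_Q,\xi)W_Q(\xi)$, where $Q\subset V$ runs
over $\D_q$ and $W_Q=\tilde W_V(\one_Qu)$. There are at most $P^n$ terms, so
Lemma \ref{band} allows us to replace $W_Q$ by $\omega_P*W_Q$. A derivative
of order $\gamma$ of the new sum is a combination of the functions
\[
\int\partial^{\gamma''}\omega_P(\zeta)
\sum_Q\partial_\xi^{\gamma'}b(y_Q,\xi)\,W_Q(\xi-\zeta)\,d\zeta,
\qquad\gamma'+\gamma''=\gamma .
\]
Apply Proposition \ref{step} to the regularized phase and the amplitude
$\partial_\xi^{\gamma'}b(y,\xi+\zeta)$. It shows that, for each $\zeta$, the
inner sum has $L^2$-norm $O(q^{|\gamma'|}\n u_{L^2(V)})$. Finally,
$\n{\partial^{\gamma''}\omega_P}_{L^1}\lesssim P^{|\gamma''|}$.
\end{proof}

\begin{lem}\label{core}
Assume $k\ge2$. Let $r,s\ge1$ be dyadic, $P=\max(r,s)$ and $q=\min(r,s)$.
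Suppose that $P\lesssim Z\lesssim rs$ and $\Lambda_0\le\Lambda\approx P$.
Let $b\in\St(r,s,q)$, and let $e(y,\xi)$ be $P$-step in $y$, with
$|\partial_\xi^\gamma e|\lesssim P^{|\gamma|}$ for all $\gamma$. Then
$\n{T[\varphi_\Lambda,be]}\lesssim1$.
\end{lem}

\begin{proof}
Let $U$ and $V$ run over the cubes of $\D_P$ which meet $\Omega_X$ and
$\Omega_Y$ respectively. On $U\times V$ we have
$b=b'_{UV}(x,\xi)\,b''_{UV}(y,\xi)$, where one factor is $1$ and the other
is $q$-step. Take real functions $\chi_j(\xi)=\chi(q\xi-j)$, $j\in\Z^n$,
with $\chi\in C_0^\infty$ and $\sum\chi_j^2=1$. Then
\begin{equation}\label{form}
(T[\varphi_\Lambda,be]u,v)=\sum_{j,U,V}\int
e^{i(x_U\cdot\xi+\varphi_\Lambda(y_V,\xi))}e(y_V,\xi)f_{jUV}\,g_{jUV}\,d\xi,
\end{equation}
where
\[
f_{jUV}=\chi_j\int_Ve^{i\Phi^V_\Lambda}b''_{UV}u\,dy,\qquad
g_{jUV}=\chi_j\int_Ue^{i(x-x_U)\cdot\xi}b'_{UV}\bar v\,dx .
\]
Put $\alpha_{jV}=\max_U\n{f_{jUV}}_{H^{n+1}_P}$ and
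$\beta_{jU}=\max_V\n{g_{jUV}}_{H^{n+1}_P}$. We claim that
\begin{equation}\label{sq}
\sum_j\alpha_{jV}^2\lesssim\n u^2_{L^2(V)},\qquad
\sum_j\beta_{jU}^2\lesssim\n v^2_{L^2(U)}.
\end{equation}
To see this, fix $V$ and choose a maximizing cube $U(j)$ for each $j$.
Divide $\Z^n$ into boundedly many classes, in each of which the $\chi_j$
have disjoint supports. For each class, apply Lemma \ref{sob} to the
amplitude $\sum_j\chi_jb''_{U(j)V}$. This proves the first estimate. The
second follows in the same way, with the phase $x\cdot\xi$.

Let $z_{jV}=\partial_\xi\varphi_\Lambda(y_V,j/q)$ and
$\psi(\xi)=\varphi_\Lambda(y_V,\xi)-z_{jV}\cdot\xi$. We use \eqref{grow},
together with $|y_V|\lesssim Z\lesssim Pq$. On the support of $\chi_j$ it
gives
\[
|\partial\psi|\lesssim Z/q\lesssim P,\qquad
|\partial^\gamma\psi|\lesssim ZP^{|\gamma|-2}\lesssim P^{|\gamma|}
\quad(|\gamma|\ge2).
\]
The exponential in \eqref{form} is $e^{i(x_U+z_{jV})\cdot\xi}e^{i\psi}$.
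Integrating by parts against its first factor, and using the
Cauchy--Schwarz inequality, we bound the integral by
\[
C\jp{(x_U+z_{jV})/P}^{-n-1}\alpha_{jV}\beta_{jU}.
\]
For fixed $j$, the points $x_U$ are $P$-separated. By \eqref{bilip}, the
points $z_{jV}$ are separated by a constant times $P$. Schur's test bounds
the sum over $U,V$ by
$C(\sum_V\alpha_{jV}^2)^{1/2}(\sum_U\beta_{jU}^2)^{1/2}$. Now sum over $j$
and use \eqref{sq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
For every $\Lambda_1\ge\Lambda_0$ we have
\begin{equation}\label{tele}
T[\varphi,b]=T[\varphi_{\Lambda_1},b]
+i\int_{\Lambda_1}^\infty T[\varphi_\Lambda,be_\Lambda]\,
\frac{d\Lambda}\Lambda .
\end{equation}
Let $1\le P\lesssim Y$ be dyadic. On $\Omega_Y$, the function $e_\Lambda$ is
a sum of terms $h(y)e(y,\xi)$, boundedly many for each dyadic $L\le P$, such
that $|h|\le1$, $e$ is $L$-step in $y$, and
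\begin{equation}\label{sizes}
|\partial_\xi^\gamma e|\lesssim\varkappa_L\Lambda^{|\gamma|-k},\qquad
\varkappa_L=\begin{cases}Y&(L=P),\\L&(1\le L<P),\\L^\mu&(L<1).\end{cases}
\end{equation}
To obtain this expansion, freeze $y$ at the centres of the cubes of
$\D_P,\D_{P/2},\dots,\D_1$ and take successive differences. Then apply Lemma
\ref{exp} to the remainder on each unit cube. The bounds follow from
\eqref{reg} and \eqref{grow}.

\smallskip
\emph{Step 1: an estimate for all pairs.} We show that
\begin{equation}\label{tail}
\n{T[\varphi_\Lambda,be_\Lambda]}\lesssim Z^{k_0}\log(2Z)\,\Lambda^{-k}
\qquad(\Lambda\ge\Lambda_0).
\end{equation}
Put $D=\max(1,X/r)$ and $D'=\max(1,Y/s)$. Then $DD'\le Z$ and $D'\le Y$, and
in the edge case $\min(D,D')=1$. Let $e$ be $L$-step with $L\le Y$ and
$|e|\le1$. We estimate $T[\varphi_\Lambda,be]$ in two ways.

First, split $\Omega_Y$ into cubes of side $\min(s,L)$. On each of them, the
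operator is the composition of $I_{\varphi_\Lambda}$, a bounded multiplier,
and a map $f\mapsto\int e^{ix\cdot\xi}b(x,\xi)f(\xi)d\xi$. The last map is
bounded by Proposition \ref{step}, with $q=r$ and the linear phase, and by
duality.

Second, split $\Omega_X$ into cubes of side $r$, and $\Omega_Y$ into cubes
of side $L$. On each pair, the operator is a constant multiple of
$F^{-1}e(\xi)I_{\varphi_\Lambda,b}$, to which Proposition \ref{step} applies
with $q=s$.

By (S), the two arguments give
\[
\n{T[\varphi_\Lambda,be]}\lesssim
\min\{\max(D',Y/L),\ DY/L\}^{n/2}.
\]
In the edge case, and whenever $L<1$, the minimum is at most $Y/L$. For
$1\le L\le Y$ it is at most
$\max\{Y/L,(DD'Y/L)^{1/2}\}\le ZL^{-1/2}$. We use \eqref{sizes} with $P=Y$,
together with
\begin{equation}\label{sum}
\sum_{L<1}L^\mu(Z/L)^{n/2}+\sum_{1\le L\le Z}L(ZL^{-1/2})^{n/2}
\lesssim Z^{\max(1+n/4,\,n/2)}\log(2Z).
\end{equation}
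In the edge case, the second sum is replaced by
$\sum_{1\le L\le Y}L(Y/L)^{n/2}$, which is
$O(Z^{\max(1,n/2)}\log(2Z))$. This proves \eqref{tail}.

\smallskip
\emph{Step 2: far pairs.} Take $\Lambda_1=Z^{1-\eps}$ in \eqref{tele}. By
\eqref{tail} and \eqref{room}, the integral is $O(Z^{-w-\delta_1})$. On a
pair of unit cubes, $b$ depends only on $\xi$, and $d\le\Lambda_1$. By
\eqref{reg}, \eqref{grow} and \eqref{far}, Lemma \ref{nonst} applies to the
first term on each such pair, with $Z$ in the role of $D$. Hence this term
is $O(Z^{-M})$ for every $M$.

\smallskip
\emph{Step 3: near pairs.} Now $X\approx Y\approx Z\lesssim rs$. Put
$p=\max(r,s)$. If $p\ge Z/K$ or $p<\Lambda_0$, then $\min(D,D')\lesssim1$.
In this case one of the two arguments of Step 1, with the phase $\varphi$,
$e=1$ and $L=Y$, gives $\n{T[\varphi,b]}\lesssim1$. This covers the edge
case. So we may assume that $k\ge2$ and $\Lambda_0\le p<Z/K$.

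Take $\Lambda_1=p$ in \eqref{tele}. The first term is bounded by Lemma
\ref{core}, and the integral over $\Lambda\ge Z$ is bounded by \eqref{tail}.
For $p\le\Lambda\le Z$, let $P$ be the dyadic number with
$P\le\Lambda<2P$. Let $e$ be $L$-step, with $L\le P$ and
$|\partial_\xi^\gamma e|\lesssim\Lambda^{|\gamma|}$. Again there are two
ways to use (S).

We may pass to step $P$ in $y$, for both $b$ and $e$, and apply Lemma
\ref{core} with the scales $(r,P)$. Or we may pass to step $P$ in $x$ for
$b$, and in $y$ for $e$ alone, and apply that lemma with the scales $(P,s)$.
Therefore
\[
\n{T[\varphi_\Lambda,be]}\lesssim
\min\Big\{\frac P{\min(s,L)},\ \frac{P^2}{rL}\Big\}^{n/2}.
\]
For $L=P$ the minimum is $P/p$, and for $L\le s$ it is at most $P/L$. For
$L\ge s$, take the geometric mean of the two entries and use
$P\lesssim rs$. This shows that the minimum is $O(PL^{-1/2})$ for all
$1\le L\le P$. By \eqref{sizes}, and \eqref{sum} with $P$ in place of $Z$,
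\[
\n{T[\varphi_\Lambda,be_\Lambda]}\lesssim
Z\Lambda^{-k}(\Lambda/p)^{n/2}+\Lambda^{k_0-k}\log(2\Lambda).
\]
Since $k>k_0\ge n/2$, the integral of the right side against
$d\Lambda/\Lambda$ over $\Lambda\ge p$ is $O(Zp^{-k}+1)$. This is bounded,
because $k\ge2$ and $Z\lesssim p^2$.
\end{proof}

\section{Applications and counterexamples}
The homogeneous phases which motivated \cite{RS} are singular at $\xi=0$.
Away from that point they are covered by our result.

\begin{cor}
Let $\psi:\R^n\setminus0\to\R^n$ be smooth and positively homogeneous of
degree one, with $\det\psi'\ne0$, and let $\varphi=-y\cdot\psi(\xi)$. If $a$
satisfies \eqref{am} and vanishes for $|\xi|\le1$, then $T$ is bounded from
$L^2_{m+\kappa}$ to $L^2_m$ for every $m\in\R$.
\end{cor}

\begin{proof}
By a finite conic partition of unity, we may assume that $a$ is supported in
a cone of small aperture $\tau$ about a unit vector $\xi_0$. On the doubled
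cone, $g=\psi-\psi'(\xi_0)\xi$ satisfies $|g'|\lesssim\tau$ and
$|g|\lesssim\tau^2|\xi|$. Take a smooth cut-off $\zeta(\xi)$ which is
supported in the doubled cone, vanishes near $0$, is homogeneous of degree
zero for $|\xi|\ge1$, and equals $1$ on the support of $a$. We can arrange
that $|\zeta'|\lesssim(\tau|\xi|)^{-1}$. Replacing $\psi$ by
$\psi'(\xi_0)\xi+\zeta g$ does not change $T$. The Jacobian matrix of the
new map is $\psi'(\xi_0)+O(\tau)$ everywhere, so Theorem \ref{simple}
applies.
\end{proof}

The next theorem shows that our hypotheses are sharp, and completes the
proof of Theorem \ref{simple}. When $\rho+\sigma\ge1$, the identity operator
already shows that $\kappa=0$ cannot be lowered.

\begin{theorem}\label{sharp}
\textup{(1)} If $\rho+\sigma<1$, there are $\varphi$ and $a$ as in Theorem
\ref{simple} such that $T$ is not bounded from $L^2_{m+\kappa'}$ to $L^2_m$
for any $m\in\R$ and $\kappa'<\kappa$.

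In the remaining statements, $m=0$ and $\rho+\sigma\ge1$.

\textup{(2)} If $0<\rho=1-\sigma<1$, the norm of $T$ has no bound of the
form in Theorem \ref{main} with $t'<1$.

\textup{(3)} Theorems \ref{osc} and \ref{main} fail, even for $a=1$, if the
H\"older exponent of $\partial_y\partial_\xi\varphi$ is $\max(0,n/2-1)$ in
one variable, however large it is in the other.

\textup{(4)} Theorem \ref{main} fails, even for $\varphi=-y\cdot\xi$, if the
H\"older exponent of $a$ is $n/2$ in $x$ or in $y$, however large the other
two exponents are. If $\rho+\sigma=1$, the same is true of any exponent less
than $n/2$ in $\xi$.
\end{theorem}

\begin{proof}
Fix $\chi\in C_0^\infty(\{|x|<1/2\})$ with $0\le\chi\le1$ and $\chi=1$ for
$|x|\le1/4$. Let $\mathbf e$ be the first coordinate vector.

\smallskip
(1) Let $\rho+\sigma\le1$. For $1<k<2$ and $0<\tau\le1$, put
\[
f(\xi)=c_0(\tau^2+|\xi|^2)^{k/2}\chi(\xi/4),\qquad
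\varphi=-y\cdot\xi-y_1f(\xi).
\]
Here $c_0>0$ is so small that $|f'|\le1/2$ for all $\tau$. These phases
satisfy \eqref{det} and \eqref{ph}. For each $t$, they are of class
$(t,k-1)$ uniformly in $\tau$. The Hessian $f''$ is positive definite on the
unit ball, and $f''(0)=\lambda I$ with $\lambda=c_0k\tau^{k-2}$. We take
$\tau$ so small that $\lambda\ge1$.

Let $z=R\mathbf e$. If $|x-z|,|y-z|\le c_1R$, with $c_1$ small and $R$ large
depending on $f$, the method of stationary phase gives
\[
\int e^{i(x\cdot\xi+\varphi(y,\xi))}\chi(\xi)\,d\xi
=c_n(\lambda R)^{-n/2}e^{i\Psi(x,y)}(1+E(x,y)),\qquad|E|\le1/2 .
\]
Here $c_n\ne0$ and $\Psi=y_1f^*((x-y)/y_1)$, where $f^*$ is the Legendre
transform of $f$ near $0$. The function $\Psi$ is smooth and homogeneous of
degree one, and $\partial_x\partial_y\Psi(z,z)=-(\lambda R)^{-1}I$. Put
\begin{gather*}
\Psi_0=\Psi(x,y)-\Psi(x,z)-\Psi(z,y)+\Psi(z,z),\\
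L=c_2\lambda R^{1-\rho},\qquad L'=c_2\lambda R^{1-\sigma},\\
a_R=\chi((x-z)/L')\,\chi((y-z)/L)\,\chi(\xi)\,e^{-i\Psi_0(x,y)},
\end{gather*}
with $c_2=c_1/\lambda$. On the support of $a_R$ we have, for
$\alpha,\beta\ne0$,
\begin{equation}\label{psi0}
|\partial_x^\alpha\Psi_0|\lesssim LR^{-|\alpha|},\quad
|\partial_y^\beta\Psi_0|\lesssim L'R^{-|\beta|},\quad
|\partial_x^\alpha\partial_y^\beta\Psi_0|\lesssim R^{1-|\alpha|-|\beta|}.
\end{equation}
Since $\rho+\sigma\le1$, it follows that $a_R$ satisfies \eqref{am}
uniformly in $R$. Let $u=e^{-i\Psi(z,y)}$ for $|y-z|\le L/4$, and $u=0$
elsewhere. The operator with amplitude $a_R$ satisfies
$|Tu(x)|\gtrsim(\lambda R)^{-n/2}L^n$ for $|x-z|\le L'/4$. Hence
\begin{equation}\label{low}
\n T_{L^2\to L^2}\gtrsim\Big(\frac{LL'}{\lambda R}\Big)^{n/2}
=(c_2^2\lambda)^{n/2}R^\kappa,
\end{equation}
with a constant depending only on $n$. Both $x$ and $y$ have length
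comparable to $R$ on the support of $a_R$. So the sum of the $a_R$ over
large $R=4^j$, whose supports are disjoint, proves (1).

\smallskip
(2) We use the same construction. Now $L,L'=o(R)$, so we may take $c_2=1$
when $R$ is large. On the support of $a_R$, the matrix
$\lambda R\,\partial_x\partial_y\Psi$ tends uniformly to $-I$ as
$R\to\infty$. Thus, for large $R$,
\[
|\partial_x\Psi_0|\le CR^{-\rho},\qquad
|\partial_y\Psi_0|\le CR^{-\sigma},\qquad
|\partial_x\partial_y\Psi_0|\le CR^{-1},
\]
with $C$ independent of $\tau$. By \eqref{psi0}, all other derivatives
$\partial_x^\alpha\partial_y^\beta\Psi_0$ of positive order are
$o(R^{-\rho|\alpha|-\sigma|\beta|})$. Hence the upper limit as $R\to\infty$
of each constant in \eqref{am} is bounded independently of $\tau$. But
\eqref{low} gives $\n T\gtrsim\lambda^{n/2}$, and $\lambda\to\infty$ as
$\tau\to0$. Since $k-1\in(0,1)$ is arbitrary, (2) follows.

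\smallskip
(3) We put classical symbols of Coifman--Meyer \cite{CM} and Ching \cite{Ch}
type into the phase. Let $\varphi=-y\cdot\xi+\tau g$, where $\tau>0$ is
small and
\[
g(y,\xi)=\begin{cases}
\chi(y)\jp\xi^{-n/2}\cos(y\cdot\xi)&(n\ge2),\\
\chi(y)\sum_{j\ge1}\cos(4^jy)\chi(4^{-j}\xi-1)&(n=1).
\end{cases}
\]
The mixed Hessian of $g$ and all its $\xi$-derivatives are bounded in
$C^{\max(0,n/2-1)}(\R^n_y)$. So \eqref{det} holds. All derivatives of
$\varphi(0,\xi)$ are bounded. If $n\ge2$, expansion of $e^{i\tau g}$ gives
\[
I_\varphi\chi(\xi)=\frac{i\tau}2\jp\xi^{-n/2}\int\chi^2\,dy+O(\jp\xi^{-n}).
\]
If $n=1$, it gives, for $|\zeta|\le1$ and $j\to\infty$,
\[
I_\varphi\chi(4^j+\zeta)
=\frac{i\tau}2\int e^{-iy\zeta}\chi^2\,dy+O(\tau^2)+o(1).
\]
In both cases $I_\varphi\chi\notin L^2$, so that
$T=(2\pi)^nF^{-1}I_\varphi$ is unbounded. Exchanging $y$ and $\xi$ in $g$
replaces $I_\varphi$ by its transpose, and gives the example for the other
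variable.

\smallskip
(4) The classical symbol $a=\chi(x)\jp\xi^{-n/2}e^{-ix\cdot\xi}$ and all its
$\xi$-derivatives are bounded in $C^{n/2}(\R^n_x)$. The operator
$Tu=\chi\int\jp\xi^{-n/2}\hat u\,d\xi$ is not $L^2$-bounded. Its adjoint is
the example for $y$.

For the variable $\xi$, let $r=R^\rho$, $s=R^\sigma$ and $q=\min(r,s)$, and
put
\[
a_R=\sum_{x',y'}\chi((x-x')/r)\,\chi((y-y')/s)\,\chi(q\xi)\,
e^{-i(x'-y')\cdot\xi}.
\]
The sum is over the points $x'\in r\Z^n$ and $y'\in s\Z^n$ whose lengths lie
in $[R,2R]$. This amplitude satisfies \eqref{am} with an extra factor
$R^{|\gamma|}$. For $|x-x'|,|y-y'|\le q/4$, the kernel of the operator has
real part at least a constant times $q^{-n}$. Testing on the characteristic
functions of the unions of these balls, we obtain
\[
\n T_{L^2\to L^2}\gtrsim(R/r)^{n/2}(R/s)^{n/2}=R^{n/2}.
\]
For $\nu'<n/2$, the sum of $R^{-\nu'}a_R$ over $R=8^j$ belongs to
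$\mathcal A^{\nu,\nu'}_{\rho,\sigma}$ for every $\nu$, and defines an
unbounded operator.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} K. Asada and D. Fujiwara, \emph{On some oscillatory integral
transformations in $L^2(\R^n)$}, Japan. J. Math. (N.S.) \textbf{4} (1978),
299--361.
\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Piecewise polynomial
approximations of functions of the classes $W^\alpha_p$}, Mat. Sb.
\textbf{73} (1967), 331--355.
\bibitem{Bo} A. Boulkhemair, \emph{Estimations $L^2$ pr\'ecis\'ees pour des
int\'egrales oscillantes}, Comm. Partial Differential Equations \textbf{22}
(1997), 165--184.
\bibitem{CV} A. P. Calder\'on and R. Vaillancourt, \emph{On the boundedness
of pseudo-differential operators}, J. Math. Soc. Japan \textbf{23} (1971),
374--378.
\bibitem{Ch} C.-H. Ching, \emph{Pseudo-differential operators with
nonregular symbols}, J. Differential Equations \textbf{11} (1972), 436--447.
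\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs
pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).
\bibitem{Co} H. O. Cordes, \emph{On compactness of commutators of
multiplications and convolutions, and boundedness of pseudodifferential
operators}, J. Funct. Anal. \textbf{18} (1975), 115--131.
\bibitem{CR} S. Coriasco and M. Ruzhansky, \emph{Global $L^p$ continuity of
Fourier integral operators}, Trans. Amer. Math. Soc. \textbf{366} (2014),
2575--2596.
\bibitem{CT} S. Coriasco and J. Toft, \emph{Calculus for Fourier integral
operators in generalized SG classes}, arXiv:1412.8050.
\bibitem{DS} D. Dos Santos Ferreira and W. Staubach, \emph{Global and local
regularity of Fourier integral operators on weighted and unweighted spaces},
Mem. Amer. Math. Soc. \textbf{229} (2014), no. 1074.
\bibitem{E} G. I. Eskin, \emph{Degenerate elliptic pseudodifferential
equations of principal type}, Math. USSR Sb. \textbf{11} (1970), 539--582.
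\bibitem{H} L. H\"ormander, \emph{Fourier integral operators. I}, Acta Math.
\textbf{127} (1971), 79--183.
\bibitem{Ku} H. Kumano-go, \emph{A calculus of Fourier integral operators on
$\R^n$ and the fundamental solution for an operator of hyperbolic type},
Comm. Partial Differential Equations \textbf{1} (1976), 1--44.
\bibitem{OUT} S. \"Oztop, R. \"Uster and J. Toft, \emph{Fourier integral
operators on Orlicz modulation spaces}, arXiv:2602.04686.
\bibitem{R} M. Ruzhansky, \emph{On local and global regularity of Fourier
integral operators}, arXiv:0802.2142.
\bibitem{RS} M. Ruzhansky and M. Sugimoto, \emph{Global $L^2$-boundedness
theorems for a class of Fourier integral operators}, Comm. Partial
Differential Equations \textbf{31} (2006), 547--569. Theorem numbers refer
to arXiv:math/0311219.
\bibitem{RS2} M. Ruzhansky and M. Sugimoto, \emph{Weighted Sobolev $L^2$
estimates for a class of Fourier integral operators}, Math. Nachr.
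\textbf{284} (2011), 1715--1738.
\bibitem{RS3} M. Ruzhansky and M. Sugimoto, \emph{A local-to-global
boundedness argument and Fourier integral operators}, J. Math. Anal. Appl.
\textbf{473} (2019), 892--904.
\bibitem{Sc} J. T. Schwartz, \emph{Nonlinear Functional Analysis}, Gordon
and Breach, 1969.
\bibitem{Su} M. Sugimoto, \emph{$L^p$-boundedness of pseudo-differential
operators satisfying Besov estimates I}, J. Math. Soc. Japan \textbf{40}
(1988), 105--122.
\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear
PDE}, Birkh\"auser, 1991.
\end{thebibliography}
\end{document}
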